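\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Dih}{Dih}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Splitting of automorphism groups of holomorphic VOAs]{Splitting of the automorphism groups of holomorphic vertex operator algebras of central charge $24$}
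\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each of the $70$ holomorphic vertex operator algebras of central charge $24$ with non-zero weight one space, we decide whether the automorphism group is a semidirect product of the inner and the outer automorphism groups. It is in exactly $56$ cases, and in exactly $47$ of them the complement can be chosen to act by diagram automorphisms. In the other $14$ cases, an elementary abelian subgroup of rank at most two fails to lift. For six of these we identify the extension in terms of an umbral group.
\end{abstract}

\maketitle

\section{Introduction}
There are exactly $70$ strongly regular holomorphic vertex operator algebras (VOAs) $V$ of central charge $24$ with $V_1\neq0$. Each is determined by the Lie algebra $V_1$, which appears in Schellekens' list \cite{Sc93} (see \cite{EMS,BLS} and the references there). We use the numbering of \cite{Sc93} and the genus symbols $A,\dots,K$ of \cite{Ho}.

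Let $\Inn(V)$ be the group generated by the automorphisms $\exp(a_{(0)})$, $a\in V_1$, and let $K(V)$ be the kernel of the action of $\Aut(V)$ on $V_1$. We have an exact sequence
\begin{equation}\label{E:main}
1\to\Inn(V)\to\Aut(V)\to\Out(V)\to1 .
\end{equation}
The groups $K(V)$ and $\Out(V)$ are known from \cite{DN} for the Niemeier lattice VOAs, and from \cite{Sh20} for their $\Z_2$-orbifolds. Betsumiya, Lam and Shimakura \cite[Theorem 1.1]{BLS} proved that $K(V)\subset\Inn(V)$, and determined $K(V)$ and $\Out(V)$ in all $70$ cases; see also \cite[Sections 7 and 8]{HM}. This gives the two ends of \eqref{E:main}, but not the extension. For the Leech lattice VOA, \eqref{E:main} does not split, by a result of Griess \cite{Gr73}. Okada \cite{Ok} reproved that result by computer and treated the odd Leech lattice. We know of no systematic treatment of the other cases.

In this article, we settle the splitting problem for all $70$ VOAs. We say that a subgroup $S\subset\Out(V)$ \emph{lifts} if \eqref{E:main} splits over $S$.

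\begin{theorem}\label{T:1}
Let $V$ be a strongly regular holomorphic VOA of central charge $24$ with $V_1\ne0$. Then \eqref{E:main} splits if and only if $V$ is not one of the $14$ VOAs in Table \ref{Tab:1}. For each VOA in the table, some subgroup $S\subset\Out(V)$ of the indicated shape does not lift.
\end{theorem}

\begin{table}[ht]
\caption{The VOAs for which \eqref{E:main} does not split}\label{Tab:1}
\footnotesize
\begin{tabular}{|c|c|c|c||c|c|c|c|}\hline
No.&$V_1$&$\Out(V)$&$S$&No.&$V_1$&$\Out(V)$&$S$\\ \hline\hline
1&$U(1)^{24}$&$Co_0$&$\Z_2^2$&31&$D_{5,2}^2A_{3,1}^2$&$\Dih_8$&$\Z_2^2$\\
15&$A_{1,1}^{24}$&$M_{24}$&$\Z_2^2$&38&$C_{4,1}^4$&$\Sym_4$&$\Z_2$\\
30&$A_{3,1}^8$&$\Z_2.AGL_3(2)$&$\Z_2^2$&6&$A_{2,3}^6$&$\Sym_6$&$\Z_3^2$\\
54&$D_{6,1}^4$&$\Sym_4$&$\Z_2^2$&2&$A_{1,4}^{12}$&$M_{12}$&$\Z_2$\\
5&$A_{1,2}^{16}$&$AGL_4(2)$&$\Z_2$&12&$B_{2,2}^6$&$\Sym_5$&$\Z_2$\\
16&$A_{3,2}^4A_{1,1}^4$&$W(D_4)$&$\Z_2$&23&$B_{3,2}^4$&$\Alt_4$&$\Z_2$\\
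25&$D_{4,2}^2C_{2,1}^4$&$\Z_2\times\Sym_4$&$\Z_2$&41&$B_{6,2}^2$&$\Z_2$&$\Z_2$\\ \hline
\end{tabular}
\end{table}

A complement need not act on $V_1$ by diagram automorphisms. Assume that $V_1$ is semisimple, and fix a \emph{pinning}: a Cartan subalgebra together with root vectors for a set of simple roots. Let $\tG(V)$ be the stabilizer of the pinning in $\Aut(V)$. It is a finite group with $\Aut(V)=\Inn(V)\tG(V)$ and $\Inn(V)\cap\tG(V)=K(V)$. Hence $\Aut(V)$ can be recovered from $\Inn(V)$, the action of $\Out(V)$ on the Dynkin diagram, and the extension
\begin{equation}\label{E:pin}
1\to K(V)\to\tG(V)\to\Out(V)\to1 .
\end{equation}

\begin{theorem}\label{T:2}
Assume that $V_1$ is semisimple. Then \eqref{E:pin} splits if and only if $V$ is not in Table \ref{Tab:1} and $V_1$ is not one of the nine Lie algebras
\begin{gather*}
A_{5,1}^4D_{4,1},\quad A_{5,2}^2C_{2,1}A_{2,1}^2,\quad A_{7,2}C_{3,1}^2A_{3,1},\quad A_{9,2}A_{4,1}B_{3,1},\quad C_{6,1}^2B_{4,1},\\
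D_{9,2}A_{7,1},\quad A_{3,4}^3A_{1,2},\quad A_{7,4}A_{1,1}^3,\quad A_{5,6}B_{2,3}A_{1,2}
\end{gather*}
(Nos.\ $43,26,33,40,48,50,7,18,8$). In the remaining $47$ cases, $\Aut(V)\cong\Inn(V)\rtimes\Out(V)$, where $\Out(V)$ acts by diagram automorphisms.
\end{theorem}

For a Niemeier lattice $N$ with roots, the quotient of $O(N)$ by its Weyl group is called the \emph{umbral group} of $N$ \cite{CDH}. These groups appear as $\tG(V)$ for some non-lattice VOAs.

\begin{theorem}\label{T:3}
For the following VOAs $V$, the group $\tG(V)$ is isomorphic to the umbral group of the Niemeier lattice $N$.
\begin{center}\footnotesize
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
No.&$2$&$12$&$23$&$29$&$41$&$38$&$6$\\ \hline
$V_1$&$A_{1,4}^{12}$&$B_{2,2}^6$&$B_{3,2}^4$&$B_{4,2}^3$&$B_{6,2}^2$&$C_{4,1}^4$&$A_{2,3}^6$\\
$N$&$A_2^{12}$&$A_4^6$&$A_6^4$&$A_8^3$&$A_{12}^2$&$E_6^4$&$D_4^6$\\
$\tG(V)$&$2.M_{12}$&$GL_2(5)/\{\pm1\}$&$SL_2(3)$&$\Z_2\times\Sym_3$&$\Z_4$&$GL_2(3)$&$3.\Sym_6$\\ \hline
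\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
Theorems \ref{T:1} and \ref{T:2} cover all cases, but they fall short of a presentation of every $\Aut(V)$. For Nos.\ 5, 7, 16, 25 and 26, for instance, we prove that the class of \eqref{E:pin} is non-zero without identifying it. We do not describe the embedding $\Out(V)\subset\Out(V_1)$ in every case, and we say nothing about $V_1=0$.
\end{remark}

Let us outline the proofs. The subgroup $\Out(V)$ lifts exactly when the class of \eqref{E:pin} can be cancelled by changing the action on the simple ideals of $V_1$. The square of a lift of an involution is the symmetry type of a bilinear form on a weight space, as for the Frobenius--Schur indicator. It is therefore trivial on weight spaces of odd dimension. In genus $B$, a computation with the $E_8$ lattice shows when the form is alternating. For lattice VOAs, the obstruction comes from a vector of norm $6$ fixed by a four-group. Theorem \ref{T:3} is obtained by letting the umbral group act on a twisted module. We use the results of \cite{BLS} throughout, and no further computer calculation.

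The article is organized as follows. Section \ref{S:2} reduces the problem to group cohomology, and Section \ref{S:3} computes squares of lifts. Section \ref{S:4} treats lattice VOAs, and Section \ref{S:5} proves Theorem \ref{T:3}. Sections \ref{S:6} and \ref{S:7} treat the remaining VOAs and complete the proofs of Theorems \ref{T:1} and \ref{T:2}.

\section{Preliminary}\label{S:2}
Except for the Leech lattice VOA in Section \ref{S:4}, we assume that $\g=V_1=\bigoplus_i\g_i$ is semisimple, with simple ideals $\g_i$. We write $K=K(V)$, $\Gamma=\Out(V)$ and $\tG=\tG(V)$, and we regard $\Gamma$ as a group of automorphisms of $\g$ preserving the pinning. Let $c\in H^2(\Gamma,K)$ be the class of \eqref{E:pin}. Let $w_0$ be the longest element of the Weyl group and let $\theta=-w_0$, a central element of $\Out(\g)$.

\subsection{Holomorphic VOAs as simple current extensions}
Let $\h$ be the Cartan subalgebra and $W$ its commutant in $V$. The commutant of $W$ is a lattice VOA $V_L$. Set $A=L^*/L$ and $q(x)=(x|x)/2$. Then
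$$V=\bigoplus_{a\in A}V_a\otimes W^a,$$
where $a\mapsto W^a$ is a bijection onto the set of irreducible $W$-modules. In genus $A$, $L$ is a Niemeier lattice and $W=\C$. Let $Q\subset L^*$ be the root lattice of $\g$ and set $X=L^*/Q$. We use the same symbol for a weight and its class in $X$ or $A$. Besides the shapes of $K$ and $\Gamma$ in \cite[Table 1]{BLS}, we need the following facts from \cite[Section 3]{BLS}.
\begin{enumerate}[(a)]
\item $K=\Hom(X,\C^\times)$, acting on the weight spaces of $V$ in the natural way.
\item In genus $B,C,E,G$, the lattice $L$ has level $\ell=2,3,4,6$, respectively; thus $\ell q(L^*)\subset\Z$. The group $\Aut(W)$ acts faithfully on $A$. Its image $\Omega$ equals $O(A,q)$ in genus $B$ and $G$. In genus $C$ and $E$, it has index $2$ and does not contain $-1$.
\item The stabilizer of $\h$ in $\Aut(V)$ induces on $\h$ exactly those isometries of $L$ that act on $A$ by an element of $\Omega$.
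\end{enumerate}

We write weights of $B_n,C_n,D_n$ in the usual coordinates, with $A_1=C_1$ and $A_3=D_3$. Set $e=(1,0,\dots,0)$ and $p=(\frac12,\dots,\frac12)$. Let $f$ change the sign of the last coordinate, and set $\bar p=fp$. For the other $A_n$ we use the simple roots $\alpha_j$ and fundamental weights $\Lambda_j$. On an ideal of level $k$, the form $(\ |\ )$ is $1/k$ times the dot product, except that the factor is $1/2k$ for $C_n$.

\subsection{Sections}
Let $Z=\prod_iZ_i$ be the center of the simply connected group with Lie algebra $\g$, and let $\pi:Z\to K$ be the natural surjection. A \emph{section} over $S\subset\Gamma$ is a homomorphism $\psi:S\to\Aut(\g)$ of the form $\psi(\gamma)=\Ad(g_\gamma)\gamma$, with $g_\gamma$ in that group. The cocycle $g_\gamma\gamma(g_{\gamma'})g_{\gamma\gamma'}^{-1}$ defines a class $\delta(\psi)\in H^2(S,Z)$. The following lemma is standard.

\begin{lemma}\label{L:sec}
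\begin{enumerate}[{\rm (1)}]
\item $S$ lifts if and only if $c_{|S}+\pi_*\delta(\psi)=0$ for some section $\psi$.
\item Let $\g_i$ run over representatives of the $S$-orbits of simple ideals, with stabilizers $S_i$. Up to conjugacy, sections correspond to arbitrary families of sections $\psi_i:S_i\to\Aut(\g_i)$, and $\pi_*\delta(\psi)=\sum_i\cor_{S_i}^S\pi_*\delta(\psi_i)$. In particular, if $S$ acts freely on the simple ideals, then $S$ lifts if and only if $c_{|S}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The preimage of $\psi(S)$ in $\Aut(V)$ is an extension of $S$ by $K$. Multiplying the elements $g_\gamma\hat\gamma$, where $\hat\gamma\in\tG$ lies over $\gamma$, shows that its class is $c_{|S}+\pi_*\delta(\psi)$. This gives (1). Assertion (2) is Shapiro's lemma for $\Inn(\g)$ and $Z$ \cite[Chapter I]{Se}.
\end{proof}

Let $\gamma\in\Gamma$ be an involution, and let $x\in X$ satisfy $\gamma x=-x$. For $\xi\in H^2(\langle\gamma\rangle,K)$, set $\xi(\gamma,x)=x(\hat\gamma^2)$, where $\hat\gamma$ lies over $\gamma$ in the extension defined by $\xi$. This number does not depend on $\hat\gamma$, and it depends only on $x$ modulo $(1-\gamma)X$. Since $H^2(\langle\gamma\rangle,K)=K^\gamma/(1+\gamma)K$, we have $\xi=0$ if and only if all these numbers are $1$. For a section $\psi$ with $g_\gamma=(g_i)$, we have
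\begin{equation}\label{E:delta}
(\pi_*\delta(\psi))(\gamma,x)=\prod_{\gamma\g_i=\g_i}x(\delta_i),\qquad \delta_i=g_i\gamma(g_i)\in Z_i,
\end{equation}
because the contributions of two exchanged ideals cancel.

Suppose that $\g_i=\fsl_n$ with $n$ even. If $\psi(\gamma)$ acts as conjugation by $\diag(1^{n-m},(-1)^m)$, then $\delta_i$ takes the value $(-1)^m$ on the class of $\Lambda_{n/2}$. If $\psi(\gamma)$ is outer, then $\delta_i=1$ or $-1$ according as its fixed subalgebra is symplectic or orthogonal. We shall use the commuting involutions
$$d_n=\Ad\diag(1,\dots,1,-1),\qquad \tau_n:u\mapsto-u^t .$$
Both $\tau_n$ and $d_n\tau_n$ are of orthogonal type.

\begin{proposition}\label{P:easy}
We have $c=0$ for Nos.\ $3,4,9,10,11,13,14,20,21,22,24,27,28,32$, $34,35,36,37,42,45,46,51,52,53,56,57,58,60,62,67,68,69,70$.
\end{proposition}
\begin{proof}
For Nos.\ 13, 24, 37, 46, 51, 58, 60 and 67, the order of $K$ is odd, and $\Gamma$ contains the central element $\theta$, which inverts $K$. (For No.\ 13, $\theta$ is induced by the $-1$-isometry of the summand $\sqrt2E_8$ of $L$, which is trivial on $A$.) For No.\ 42, the normal subgroup $\Z_3$ of $\Gamma$ has no non-trivial fixed point on $K=\Z_2^6$. In the other cases, $|K|$ and $|\Gamma|$ are coprime. Thus $H^2(\Gamma,K)=0$ in every case.
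\end{proof}

\section{Squares of lifts of involutions}\label{S:3}
Let $n_0$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the principal $SL_2$ attached to the pinning. It represents $w_0$ and commutes with $\tG$. Its square acts on the weight $\lambda$ by
$$\sgn(\lambda)=(-1)^{\langle\lambda,2\rho^\vee\rangle}.$$
This character of $X$ is a product over the simple ideals. Its value is $(-1)^{j(n-j)}$ on $\Lambda_j$ for $A_{n-1}$, and $-1$ on $e$ for $C_n$. It is $1$ on $e$ and $(-1)^{n(n-1)/2}$ on $p$ for $D_n$, and $(-1)^{n(n+1)/2}$ on $p$ for $B_n$.

Let $\gamma\in\Gamma$ be an involution with a lift $\hat\gamma\in\tG$, and set $s=\theta\gamma$. The automorphism $\sigma=n_0\hat\gamma$ acts on $\h$ as $-s$, and $\sigma^2\in K$. For $\lambda\in L^*$ with $s\lambda=\lambda$, set $\varepsilon_s(\lambda)=\lambda(\sigma^2)$. Then $\gamma\lambda=-\lambda$ in $X$, and
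\begin{equation}\label{E:c}
c(\gamma,\lambda)=\sgn(\lambda)\,\varepsilon_s(\lambda).
\end{equation}
We call $\lambda$ \emph{simple} if the top level of $W^\lambda$ is one-dimensional.

\begin{lemma}\label{L:FS}
The form $B(u,v)=(u,\sigma v)$ on the lowest degree part of the weight space $V(\lambda)$ is non-degenerate, and $B(v,u)=\varepsilon_s(\lambda)B(u,v)$. In particular, $\varepsilon_s(\lambda)=1$ if $\lambda$ is simple.
\end{lemma}
\begin{proof}
The invariant form $(\ ,\ )$ of $V$ is symmetric and $\Aut(V)$-invariant. It pairs $V(\lambda)$ perfectly with $V(-\lambda)=\sigma V(\lambda)$. Moreover, $B(v,u)=(\sigma v,\sigma^2u)=\varepsilon_s(\lambda)B(u,v)$.
\end{proof}

\begin{lemma}\label{L:simple}
A weight $\lambda\in L^*$ is simple in each of the following cases.
\begin{enumerate}[{\rm (1)}]
\item The genus is $A$.
\item The genus is $B$ and $q(\lambda)\notin\Z$.
\item The genus is $C$, $E$ or $G$, $q(\lambda)\in1/\ell+\Z$, and $(\lambda|\alpha)\in\pm1/\ell+\Z$ for a root $\alpha$ with $q(\alpha)=1/\ell$.
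\end{enumerate}
\end{lemma}
\begin{proof}
Case (1) is clear. In the other cases, $O(A,q)=\pm\Omega$ by (b), and $W^{-a}$ is contragredient to $W^a$. Hence $O(A,q)$ preserves the graded dimension of $W^a$. Roots are simple, since root spaces are one-dimensional. In case (2), $\lambda$ is conjugate in $A$ to a root by Witt's theorem. In case (3), we may assume that $(\lambda|\alpha)\equiv-1/\ell$. The reflections $r_a(x)=x-\ell(x|a)a$ for $a=\lambda,\alpha$ belong to $O(A,q)$, and $r_\lambda r_\alpha\lambda=\alpha$.
\end{proof}

\begin{lemma}\label{L:alt}
Assume that the genus is $B$, and let $s\lambda=\lambda$ and $q(\lambda)\in\Z$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item $(x|sx)\in\Z$ for all $x\in L^*$;
\item $1-s$ has rank at least $4$ on $A\cong\F_2^{10}$;
\item there is $y\in L^*$ with $y-sy\in L$ and $(\lambda|y)\notin\Z$.
\end{enumerate}
Then $\varepsilon_s(\lambda)=-1$.
\end{lemma}
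\begin{proof}
In genus $B$, $W\cong V_E^+$ with $E=\sqrt2E_8$, and $\Aut(W)\cong GO^+_{10}(2)$ \cite{Gr98,Sh04}. By (iii), $\lambda$ is a non-zero singular vector of $A$. By transitivity we may assume that $W^\lambda=V_E^-$, whose top level is $\C\otimes E$. The stabilizer of $V_E^-$ in $\Aut(W)$ is the quotient of $O(\hat E)$ by the lift of $-1$ \cite{Sh04}. Thus $\sigma_{|W}$ determines an isometry $w\in O(E_8)$ up to sign. Since $\sigma_{|W}^2=1$, we have $w^2=\pm1$.

The modules in $\lambda^\perp$ are the $V_{\mu+E}^\pm$. Hence $\lambda^\perp/\lambda\cong E_8/2E_8$, and $s$ acts on this space as $w$. By Schur's lemma, $B$ is proportional to the form $u\cdot wv$ on $\C\otimes E$. It therefore suffices to exclude $w^2=1$.

The plane $\langle\lambda,y\rangle\subset A$ is non-degenerate and fixed pointwise by $s$, and its orthogonal complement maps isomorphically onto $\lambda^\perp/\lambda$. By (i) and (ii), $x\cdot wx$ is even for all $x\in E_8$, and $1-w$ has rank at least $4$ on $E_8/2E_8$. Suppose that $w^2=1$. Then $E_8$ is a free $\Z[\langle w\rangle]$-module of rank $4$. Its fixed sublattice $F$ satisfies $F=(1+w)E_8=2F^*$, so $F/\sqrt2$ is unimodular of rank $4$. It is also even, since $(x+wx)/\sqrt2$ has norm $x\cdot x+x\cdot wx$. No such lattice exists.
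\end{proof}

\section{Niemeier lattice VOAs (Genus $A$)}\label{S:4}
Let $V=V_N$ for a Niemeier lattice $N$. We use the glue codes of \cite[Chapter 16]{CS} and the umbral groups $\Gamma$ listed in \cite{CDH}. The sign in the next lemma is the one responsible for the order doubling of standard lifts \cite{Bo92}.

\begin{lemma}\label{L:sign}
Let $\sigma\in\Aut(V_N)$ preserve $\h$ and induce $g\in O(N)$. If $x\in N$ and $\sigma^2e^x=\zeta e^x$, then $\sigma e^{x+gx}=(-1)^{(x|gx)}\zeta e^{x+gx}$.
\end{lemma}
\begin{proof}
The automorphism $\sigma$ respects the product of the twisted group algebra, which is the leading coefficient of the vertex operator. Hence $\sigma(e^x\cdot\sigma e^x)=\zeta\,\sigma e^x\cdot e^x=(-1)^{(x|gx)}\zeta\,e^x\cdot\sigma e^x$.
\end{proof}

\begin{proposition}\label{P:latnon}
For Nos.\ $1,15,30,54$, some four-group in $\Out(V)$ does not lift.
\end{proposition}
\begin{proof}
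We shall find a four-group $S\subset O(N)$ and an $S$-fixed vector $y\in N$ of norm $6$ such that
\begin{equation}\label{E:y}
(y|N^s)\subset2\Z\quad\text{for each involution }s\in S.
\end{equation}
Since $N$ is unimodular, $\frac12(1+s)N=(N^s)^*$. Thus \eqref{E:y} gives $y=x+sx$ for some $x\in N$, and $(x|sx)=3-(x|x)$ is odd. Suppose that a four-group of automorphisms preserving $\h$ induces $S$. By Lemma \ref{L:sign}, each of its three involutions acts on $e^y$ by $-1$, which is absurd. This suffices for the Leech lattice. In the other cases $S$ will permute the components freely, and Lemma \ref{L:sec} (2) applies.

\emph{No.\ 1.} Let $D$ be a dodecad of the Golay code, and let $S\subset L_2(11)\subset M_{12}$ stabilize $D$, where $L_2(11)$ is transitive on $D$. The involutions of $S$ have cycle type $2^{12}$ on the $24$ coordinates. Take $y=2\cdot1_D/\sqrt8$, where $1_D$ is the characteristic vector of $D$. The fixed lattice $N^s$ is $\sqrt2D_{12}^+$ \cite{HL}. All its inner products are even, so \eqref{E:y} holds. In particular, $|C\cap D|\in4\Z$ for every $s$-invariant Golay word $C$, because $2\cdot1_C/\sqrt8\in N^s$.

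\emph{No.\ 15.} Take the same $S$, and $y=1_D/\sqrt2$. A vector of $N^s$ has the form $m/\sqrt2$, where $m\in\Z^{24}$ is $s$-invariant and reduces modulo $2$ to a Golay word $C$. Its inner product with $y$ is congruent to $|C\cap D|/2\equiv0$ modulo $2$.

\emph{No.\ 30.} The glue code is the octacode. In its form as an extended cyclic code over $\Z_4$, it contains the all-one word $\mathbf 1$ and is invariant under the translations of $\F_8$. Its symmetrized weight enumerator is
$$u^8+14u^4w^4+w^8+16v^8+112uv^4w(u^2+w^2),$$
where $u,v,w$ count the entries $0,\pm1,2$ \cite{HKCSS}. Let $S$ be a four-group of translations and $y=(p,\dots,p)$. An $s$-invariant word has an even number of entries $2$. It is therefore a multiple of $\mathbf 1$ plus a word $2H$, where $H$ is $s$-invariant of weight $0$, $4$ or $8$. So its entries on representatives of the four $s$-orbits sum to $0$ in $\Z_4$. This gives \eqref{E:y}.

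\emph{No.\ 54.} The glue code consists of the even permutations of $[0123]$ and the four constant words. Let $S$ be the normal four-group of $\Sym_4$ and $y=(p,p,p,p)$. Only the constant words are $s$-invariant. For $a\in N^s$ we thus have $(y|a)\in4\,p\cdot a_1+2\Z\subset2\Z$.
\end{proof}

\begin{lemma}\label{L:latinv}
If $N$ has roots, then $c$ vanishes on every subgroup of order $2$.
\end{lemma}
\begin{proof}
Let $\gamma x=-x$, and let $\lambda$ be the dominant weight in $x$ that is minuscule or zero on each component. Its uniqueness gives $\theta\gamma\lambda=\lambda$. The Weyl vector belongs to $N$ \cite{Bo85}, so $\sgn=1$. Now apply \eqref{E:c} and Lemma \ref{L:FS}.
\end{proof}

\begin{proposition}\label{P:latsplit}
We have $c=0$ for Nos.\ $49,55,59,61,63,64,65,66$.
\end{proposition}
\begin{proof}
Only the $2$-part of $c$ can be non-zero. For the last six VOAs, a Sylow $2$-subgroup of $\Gamma$ has order $2$, and Lemma \ref{L:latinv} applies.

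For No.\ 55, $\Gamma\cong\Z_4$ exchanges the generators $[501]$ and $[053]$ of the $2$-part of $X$. The $2$-part of $K$ is thus induced from the subgroup of order $2$, and restriction to that subgroup is injective on $H^2$.

For No.\ 49, $\Gamma\cong\Dih_8$ is generated by involutions $\gamma_1,\gamma_2$ with $(\gamma_1\gamma_2)^2=\theta$. Since $\theta$ inverts $K$, all its lifts in $\tG$ have the same square, which is $1$ by Lemma \ref{L:latinv}. Hence lifts of $\gamma_1,\gamma_2$ of order $2$ generate a complement.
\end{proof}

\begin{proposition}\label{P:43}
For No.\ $43$, the group $\Gamma$ lifts and $c\ne0$.
\end{proposition}
\begin{proof}
Here $N$ has root system $A_5^4D_4$. The group $\Gamma\cong GL_2(3)$ has center $\langle\theta\rangle$ and permutes the components $A_5$ as it permutes the lines of $\F_3^2$. Since $\theta$ inverts $K$, the $3$-part of $H^2(\Gamma,K)$ vanishes. The $2$-part of $X$ projects isomorphically onto the even weight code on the four components $A_5$. So the $2$-part of $K$ is $\F_2^4/\langle\mathbf1\rangle$.

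Let $B$ be the stabilizer of the first component, a Borel subgroup. Let $D=\{1,\theta,r,\theta r\}\subset B$ be the diagonal subgroup, where $r$ acts trivially on that component. The restriction $H^*(\Gamma,\F_2)\to H^*(D,\F_2)$ is injective \cite{Qu}. By the long exact sequence, $c$ is therefore the image of a class
$$\phi\in H^2(\Gamma,\F_2^4)=H^2(B,\F_2)=H^2(D,\F_2),$$
which we regard as a quadratic form on $D$. Evaluating $c(r,\cdot)$ on the word supported on the two components fixed by $r$, we obtain $\phi(r)=\phi(\theta r)$ from Lemma \ref{L:latinv}. The class $\det^2\in H^2(\Gamma,\F_2)$ has values $(0,1,1)$ on $(\theta,r,\theta r)$, and adding it to $\phi$ does not change $c$. So we may assume that $\phi$ is $(0,0,0)$ or $(1,1,1)$. The second class comes from the section $B\to D\to\Aut(\fsl_6)$ with $\theta\mapsto\tau_6$ and $r\mapsto d_6$. Hence $\Gamma$ lifts.

Suppose that $c=0$, and identify $\Gamma$ with a complement in $\tG$. Write $\theta e^x=\zeta(x)e^x$ for $x\in N^\theta$. The character $\zeta$ is $\Gamma$-invariant, and it is trivial on $Q^\theta$ by Lemma \ref{L:sign}. Take $i,j,k\in\Gamma$ with $i^2=j^2=k^2=ijk=\theta$. Each $g\in\{i,j,k\}$ exchanges the components $A_5$ in two pairs and fixes $V_{D_4}$ pointwise. Choose $x_g\in N$ with components $\Lambda_3$ and $0$ on each pair, and with $D_4$-component $\mu_g$ of norm $1$. We can do this so that $x_i+x_j+x_k\in Q$.

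Set $y=(\Lambda_3,\Lambda_3,\Lambda_3,\Lambda_3;0)$. Then $x_g+gx_g=y+2\mu_g$ and $(x_g|gx_g)=1$. By Lemma \ref{L:sign}, $g$ acts on $e^y$ by $-\zeta(x_g)$. Hence $\zeta(y)=-\zeta(x_i+x_j+x_k)=-1$. But $\zeta(y)=\zeta(x_i)\zeta(ix_i)=1$, a contradiction.
\end{proof}

\section{Orbifold VOAs and umbral groups}\label{S:5}
Let $N$ be one of the lattices in Theorem \ref{T:3}. Write its root system as $R^n$, and let $Q_N$ be its root lattice. Set $m=3$ if $R=D_4$, and $m=2$ otherwise. Then $m$ does not divide $|N/Q_N|$. Let $P_0$ be the umbral group if $m=2$, and its perfect subgroup $3.\Alt_6$ if $m=3$.

The center of $P_0$ has order $m$. It is generated by the class of a fixed-point free isometry $\omega$ of order $m$ that preserves each component. Let $\sigma\in\Aut(V_N)$ be a lift of $\omega$; it has order $m$. The irreducible $\sigma$-twisted module $M$ has conformal weight $3/2$ if $m=2$, and $4/3$ if $m=3$. Let $M_\Z$ be its part of integral weight.

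The orbifold of $V_N$ by $\sigma$ is the VOA $V$ in Theorem \ref{T:3} \cite{DGM,SaS}. It is the $\Z_m$-graded simple current extension of $V_N^\sigma$ by $M_\Z$, and $V_1=(V_N^\sigma)_1$. Since $|K|=m$, the group $K$ is dual to this grading.

\begin{proof}[Proof of Theorem \ref{T:3}]
Identify the simple ideals of $(V_N)_1$ so that $\sigma$ acts as $(\sigma_0,\dots,\sigma_0)$. The group $\langle\sigma_0\rangle\wr\Sym_n$ maps isomorphically onto the centralizer of $\sigma$ in $\Out((V_N)_1)$. It therefore contains a copy of $P_0$. The order of $K(V_N)$ is prime to $m$, and $\sigma$ has no non-trivial fixed point on it. By the Frattini argument, the normalizer $P$ of $\langle\sigma\rangle$ in the preimage of this copy is isomorphic to $P_0$. It centralizes $\sigma$. It acts on $V_1$ by permuting identical simple ideals, so it preserves a pinning.

The top level $T$ of $M$ is irreducible under operators $e_\alpha$, $\alpha\in N$, which up to scalars depend only on $\alpha$ modulo $(1-\omega)N$ and multiply as in $N$ \cite{Le}. For a root $\alpha$, the element $\sum_j\sigma^je^\alpha\in V_1$ acts on $T$ as a non-zero multiple of $e_\alpha$. Since $mN\subset(1-\omega)N$, the roots generate $N/(1-\omega)N$. Hence $T$ is an irreducible $V_1$-module. Let $v$ be its highest weight vector.

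By the uniqueness of $M$, the group $P$ acts projectively on $M$, compatibly with its action on $V_N$. It preserves $\C v$. Requiring that $v$ be fixed gives a linear action $g\mapsto\varphi_g$. The operator $\varphi_\sigma$ is the identity on $T$, so it acts on $M_\Z$ by a primitive $m$-th root of unity. By \cite[Theorem 3.3]{Sh04}, the restriction of each $g\in P$ to $V_N^\sigma$ extends to $V$, uniquely up to $K$. The extensions lie in $\tG$ and act on $M_\Z$ by multiples of $\varphi_g$.

Let $m=2$. The module $M$ is self-contragredient, and $\varphi_g$ multiplies its invariant form by a scalar. This scalar is $1$, because $\varphi_g$ fixes $v$ and $n_0v$, and $(v,n_0v)\ne0$. Automorphisms of $V$ also preserve the form, so the two extensions of $g$ act on $M_\Z$ as $\pm\varphi_g$. Choosing the sign $+$ gives an injective homomorphism $P\to\tG$ that sends $\sigma$ to the generator of $K$. Comparing orders, we get $\tG\cong P$.

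Let $m=3$. The extensions form a central extension of $P/\langle\sigma\rangle\cong\Alt_6$ by $K$. If it were split, then $\varphi$ on $M_\Z$ would be the product of a representation of $\Alt_6$ and a character of $P$. This is impossible, since $P$ is perfect and $\varphi_\sigma\ne1$. Thus $\tG$ contains the triple cover $3.\Alt_6$ with index $2$, and $\tG\cong3.\Sym_6$.
\end{proof}

\begin{proposition}\label{P:orb}
For Nos.\ $2,12,23,38,41$, some subgroup of order $2$ does not lift. For No.\ $6$, some subgroup $\Z_3^2$ does not lift. For No.\ $29$, we have $c=0$.
\end{proposition}
\begin{proof}
In the first five cases, $P$ contains an element $g$ with $g^2=\sigma$. For $2.M_{12}$ take $g$ in $SL_2(11)$, and for $GL_2(5)/\{\pm1\}$ take the class of $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$; the other cases are clear. The element $g$ preserves no component, since $\sigma_0$ is not a square in $\langle\sigma_0\rangle$. Its image in $\Gamma$ is thus an involution acting freely on the simple ideals, and $c$ does not vanish on it. Now apply Lemma \ref{L:sec} (2).

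For No.\ 6, let $S=\langle(123),(456)\rangle$, a Sylow $3$-subgroup of $\Alt_6$. Then $c_{|S}\neq0$. Each stabilizer $S_i$ is a direct factor of index $3$, and $S$ acts trivially on $K\cong\Z_3$. So restriction to $S_i$ is surjective on $H^2$, and corestriction from $S_i$ is zero. By Lemma \ref{L:sec}, $S$ does not lift.

For No.\ 29, $K$ is a direct factor of $\tG$.
\end{proof}

\section{Conjugacy class $2A$ (Genus $B$)}\label{S:6}
In genus $B$, the group $\Gamma$ is the full stabilizer of $X$ in $\Out(\g)$, and it contains $\theta$. The lattice $\sqrt2L^*$ is even of rank $16$, level $2$ and determinant $2^6$. Such a lattice is determined by its root system \cite{SV} (see \cite[Section 5.1]{BLS}). Table \ref{Tab:X} lists generators $x_1,x_2,\dots$ of $X$ in the cases where we need them. To verify a row, one checks that $q$ takes values in $\frac12\Z$, that the index is $|K|$, that the dual lattice is even, and that no new roots occur.

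\begin{table}[ht]
\caption{Generators of $X$ in genus $B$}\label{Tab:X}
\footnotesize
\begin{tabular}{|c|c|l|}\hline
No.&$V_1$&Generators\\ \hline\hline
5&$A_{1,2}^{16}$&the characteristic vectors of the affine hyperplanes of $\F_2^4$\\
16&$A_{3,2}^4A_{1,1}^4$&$(p,p,p,p;e,0,0,0)$, $(p,p,\bar p,\bar p;0,e,0,0)$,\\
&&$(p,\bar p,p,\bar p;0,0,e,0)$, $(p,\bar p,\bar p,p;0,0,0,e)$\\
25&$D_{4,2}^2C_{2,1}^4$&$(e,e;e,e,0,0)$, $(p,p;e,0,e,0)$, $(0,0;e,e,e,e)$\\
31&$D_{5,2}^2A_{3,1}^2$&$(p,p;p,0)$, $(p,\bar p;0,p)$\\
33&$A_{7,2}C_{3,1}^2A_{3,1}$&$(\Lambda_2;e,0;p)$, $(\Lambda_2;0,e;\bar p)$\\
39&$D_{6,2}C_{4,1}B_{3,1}^2$&$(p;e;p,0)$, $(\bar p;e;0,p)$\\
47&$D_{8,2}B_{4,1}^2$&$(p;p,0)$, $(p;0,p)$\\
48&$C_{6,1}^2B_{4,1}$&$(e,e;p)$\\ \hline
\end{tabular}
\end{table}

In Table \ref{Tab:c}, an involution $s\in\Gamma$ is given by the image of $(a_1,\dots;b_1,\dots)$, or of $(a;b_1,b_2;d)$ for No.\ 33. For No.\ 5, it is given by the image of $t\in\F_2^4$. We write $\beta=(1,1)$ for a short root of $C_2$.

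\begin{table}[ht]
\caption{Values of $c$ in genus $B$}\label{Tab:c}
\scriptsize
\begin{tabular}{|c|c|c|c|c|}\hline
No.&$s$&$\lambda$&$y$&$c(\theta s,\lambda)$\\ \hline\hline
5&$(t_1+1,t_2,t_3+t_4,t_4)$&$1_{\{t_2=1\}}$&$2\cdot1_{\{0,(0,1,0,0)\}}$&$-1$\\
16&$(a_2,a_1,fa_4,fa_3;b_2,b_1,b_4,b_3)$&$(e,e,e,e;0,0,0,0)$&$(p,p,p,-\bar p;e,0,0,0)$&$-1$\\
25&$(a_2,a_1;b_2,b_1,b_4,b_3)$&$x_1$&$(0,0;\beta,0,\beta,0)$&$-1$\\
31&$(fa_2,fa_1;fb_1,b_2)$&$(e,e;e,0)$&$x_2$&$-1$\\
31&$(a_2,a_1;b_1,fb_2)$&$x_1$&$(2e,0;0,0)$&$+1$\\
33&$(\theta a;b_2,b_1;d)$&$(\Lambda_4;0,0;e)$&$(\alpha_4;0,0;0)$&$-1$\\
48&$(a_2,a_1;b)$&$x_1$&$(0,0;e)$&$-1$\\ \hline
\end{tabular}
\end{table}

\begin{lemma}\label{L:tab}
The last column of Table \ref{Tab:c} is correct.
\end{lemma}
\begin{proof}
We apply Lemma \ref{L:alt}. In each row, $s\lambda=\lambda$, $q(\lambda)=1$ and $(\lambda|y)=1/2$. The vector $y-sy$ has integral inner product with the roots and the generators in Table \ref{Tab:X}, so it lies in $L$. This gives (iii). The map $x\mapsto(x|sx)+\Z$ is additive on $L^*$, and it vanishes on the same vectors. (For No.\ 5, the intersection of two affine hyperplanes has size divisible by $4$.) This gives (i).

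For (ii), consider the subquotient $Q/(Q\cap Q^*)$ of $A$. It is a direct sum over the simple ideals.
\begin{itemize}
\item For Nos.\ 31 and 48, $s$ exchanges two summands of dimension $4$.
\item For No.\ 16, it exchanges two pairs of summands of dimension $2$.
\item For No.\ 33, it exchanges two summands of dimension $2$. The summand for $A_7$ is the even weight code of length $8$ modulo $\mathbf1$, on which $1-s$ has rank $2$.
\item For Nos.\ 5 and 25, we have $L\subset Q^*\subset Q\subset L^*$, and $Q^*/L$ is dual to $X$. The ranks of $1-s$ on the three quotients are $2,0,2$ and $1,2,1$, respectively.
\end{itemize}
Thus $\varepsilon_s(\lambda)=-1$ in all rows. Finally, $\sgn(\lambda)=1$ except in the second row for No.\ 31, and we conclude by \eqref{E:c}.
\end{proof}

\begin{proposition}\label{P:Bnon}
For Nos.\ $5,16,25$, some subgroup of order $2$ does not lift. For No.\ $31$, some four-group does not lift.
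\end{proposition}
\begin{proof}
In the first three cases, the involution $\theta s$ in Table \ref{Tab:c} acts freely on the simple ideals, and $c$ does not vanish on it. Lemma \ref{L:sec} (2) applies.

For No.\ 31, let $\gamma(a_1,a_2;b_1,b_2)=(a_2,a_1;b_1,fb_2)$. By Table \ref{Tab:c}, $c(\gamma,2x_1)=-1$ and $c(\theta\gamma,x_1)=1$. Suppose that $\langle\theta,\gamma\rangle$ lifts, with section $\psi$. Both $\gamma$ and $\theta\gamma$ exchange the ideals $D_5$, and $x_1$ is zero on the second ideal $A_3$. So only the first ideal $A_3=\fsl_4$ contributes to \eqref{E:delta}. On that ideal, $\psi(\gamma)$ must be conjugate to $d_4$, and $\psi(\theta\gamma)$ must be of symplectic type. These two automorphisms commute, so a matrix with eigenvalues $1,1,1,-1$ is a symplectic similitude. This is impossible, because the eigenvalues of a similitude form two pairs with the same product.
\end{proof}

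\begin{proposition}\label{P:Bsplit}
We have $c=0$ for Nos.\ $39,44,47$. For Nos.\ $26,33,40,48,50$, the group $\Gamma$ lifts and $c\ne0$.
\end{proposition}
\begin{proof}
The weights $\lambda$ with $q(\lambda)\notin\Z$ generate $L^*$. By Lemmas \ref{L:FS} and \ref{L:simple}, for every $V$ in genus $B$ with $\theta\neq1$ we therefore have
\begin{equation}\label{E:chev}
(n_0\hat\theta)^2=1,\qquad c(\theta,x)=\sgn(x)\quad(x\in X).
\end{equation}

\emph{Nos.\ 39 and 47.} The group $\Gamma\cong\Z_2$ exchanges $x_1$ and $x_2$. So $K$ is a free $\F_2[\Gamma]$-module, and $H^2(\Gamma,K)=0$.

\emph{Nos.\ 40, 44 and 50.} Here $\Gamma=\langle\theta\rangle$, and it lifts by \eqref{E:chev}. For $A_{9,2}A_{4,1}B_{3,1}$ and $E_{6,2}C_{5,1}A_{5,1}$, the condition $q(L^*)\subset\frac12\Z$ forces the element of order $2$ in $X$ to be $(\Lambda_5;0;p)$ and $(0;e;\Lambda_3)$, respectively. The values of $\sgn$ are $-1$ and $1$. Thus $c\neq0$ for No.\ 40 and $c=0$ for No.\ 44. For $D_{9,2}A_{7,1}$, a generator of $X\cong\Z_8$ has odd class on $A_7$. Its sign is $-1$, so $c\ne0$.

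\emph{No.\ 48.} We have $\Gamma\cong K\cong\Z_2$, and $c\ne0$ by Table \ref{Tab:c}. The section that acts on $B_4$ by $\diag(-1,-1,1^7)\in SO_9$ cancels $c$.

\emph{No.\ 26.} Here $\g=A_{5,2}^2C_{2,1}A_{2,1}^2$ and $\Gamma\cong\Dih_8$. The $2$-part of $X$ has order $2$, and as above it is generated by $x=(\Lambda_3,\Lambda_3;e;0,0)$. Since $\sgn(x)=-1$, we have $c\neq0$. A section on the ideal $C_2$ is a homomorphism $\Gamma\to SO_5$, and it contributes its second Stiefel--Whitney class in $H^2(\Gamma,K)=H^2(\Dih_8,\Z_2)\cong\Z_2^3$. Let $\varrho$ be the two-dimensional irreducible representation, and let $\chi$ run over the four linear characters. The representations $\chi\oplus\chi\oplus1^3$ give the four classes $\chi^2$, which are trivial on the center. The representations $\chi\oplus\chi\oplus\varrho\oplus\det\varrho$ give the other four classes. Hence $c$ can be cancelled.

\emph{No.\ 33.} We have $\Gamma=\langle\theta,\gamma\rangle\cong\Z_2^2$, where $\gamma(a;b_1,b_2;d)=(a;b_2,b_1;fd)$. For each of $\gamma$ and $\theta\gamma$, a cohomology class is determined by its value on $2x_1$. Table \ref{Tab:c} gives $c(\gamma,2x_1)=-1$, so $c\neq0$. The weight $(\Lambda_4+\alpha_1;0,0;e)$ lies in the class $2x_1$, is fixed by $\gamma$, and has $q=3/2$. As $\sgn=1$ on $X$, we get $c(\theta\gamma,2x_1)=1$ and $c(\theta,\cdot)=1$.

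Take the section with $\theta\mapsto\tau_8$ and $\gamma\mapsto d_8$ on $A_7$ that preserves the pinning on the other ideals. The element $-1\in SL_8$ is trivial on $X$. By \eqref{E:delta}, all three involutions of $\Gamma$ now have lifts of order $2$ in the preimage of the section. Every lift of $\theta$ there has order $2$, because $\theta$ inverts $K$. Hence lifts of $\gamma$ and $\theta\gamma$ of order $2$ generate a complement.
\end{proof}

\section{The remaining conjugacy classes}\label{S:7}

\subsection{Conjugacy classes $3B$ and $6E$ (Genera $C$ and $G$)}

\begin{proposition}\label{P:CG}
We have $c=0$ for No.\ $17$. For No.\ $8$, the group $\Gamma$ lifts and $c\neq0$.
\end{proposition}
\begin{proof}
For No.\ 17, we have $\g=A_{5,3}D_{4,3}A_{1,1}^3$ and $X\cong\Z_2^3$. The condition $3q(L^*)\subset\Z$ shows that $X$ projects injectively to the three ideals $A_1$. It then shows that $X$ has the basis
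$$x_1=(\Lambda_3;e;e,0,0),\quad x_2=(\Lambda_3;p;0,e,0),\quad x_3=(\Lambda_3;\bar p;0,0,e),$$
up to a diagram automorphism. The stabilizer of $X$ is $\langle\theta\rangle\times\Sym_3$, and $\theta\notin\Gamma$ by (b). So $\Gamma\cong\Sym_3$ permutes the $x_i$ faithfully. It suffices to show that $c(\gamma,x_1)=1$ for the involution $\gamma$ fixing $x_1$. The weight $\lambda=(\Lambda_3+\alpha_3;e;e,0,0)$ is fixed by $\theta\gamma$. It has $q(\lambda)=4/3$, and inner product $1/3$ with a root of $D_4$. Thus $\lambda$ is simple, and $c(\gamma,x_1)=\sgn(\lambda)=1$.

For No.\ 8, we have $\g=A_{5,6}B_{2,3}A_{1,2}$ and $\Gamma=\langle\theta\rangle$. The condition $6q(L^*)\subset\Z$ shows that $X\cong\Z_2$ is generated by $(\Lambda_3;p;e)$. This class contains $\lambda=(\frac12(5,1,1,-1,-3,-3);p;e)$. We have $q(\lambda)=7/6$, and $\lambda$ has inner product $1/6$ with a root of $A_5$. Thus $\lambda$ is simple. Hence $(n_0\hat\theta)^2=1$, while $c(\theta,\lambda)=\sgn(\lambda)=-1$.
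\end{proof}

\subsection{Conjugacy class $4C$ (Genus $E$)}
In genus $E$, the group $X$ is the annihilator of the glue vectors of $L$ listed in \cite[Section 5.6]{BLS}. This gives the following generators:
\begin{align*}
\text{No.\ 7},\ A_{3,4}^3A_{1,2}:&\quad(e,e,e;e);\\
\text{No.\ 18},\ A_{7,4}A_{1,1}^3:&\quad(\Lambda_4;e,0,0),\ (0;0,e,0),\ (0;0,0,e);\\
\text{No.\ 19},\ D_{5,4}C_{3,2}A_{1,1}^2:&\quad(e;e;e,0),\ (e;e;0,e).
\end{align*}
By (b) and (c), $\Gamma$ is a complement to $\langle\theta\rangle$ in the stabilizer of $X$.

\begin{remark}
For No.\ 19, $Z$ has order $32$ and the glue group has order $8$. Hence $K\cong\Z_2^2$, and not $\Z_2^3$ as printed in the arXiv version of \cite[Table 1]{BLS}. Similarly, the glue for No.\ 35 gives $K\cong\Z_4$ rather than $\Z_2^2$; this does not affect our results.
\end{remark}

\begin{lemma}\label{L:18}
For No.\ $18$, let $t$ exchange the last two ideals $A_1$. Then $\Gamma=\langle\theta t\rangle$.
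\end{lemma}
\begin{proof}
The stabilizer of $X$ is $\langle\theta,t\rangle$, so it suffices to show that $t\notin\Omega$. Set $b_2=(0;0,e,0)$, $b_3=(0;0,0,e)$ and $u=b_2+b_3$. Since $|A|=2^{14}$, we have $A=A'\perp\langle b_2,b_3\rangle$, where $A'\cong A_6/4A_6$ is generated by the roots of $A_7$. The elements $v\in A$ of order $2$ with $q(v)=1/2$ are the $u+2a$ with $a\in A'$. Each defines a reflection $r_v(x)=x+2(x|v)v$, and $t$ acts on $A$ as $r_u$.

These elements form at most two $O(A,q)$-orbits. Indeed, if $q(a)\in\frac12\Z$, then $q(a+b_2)=\pm1/4$, and the reflection in $a+b_2$ maps $u$ to $u+2a$. The other $a$ are congruent modulo $2A'$ to roots of $A_7$, and these are conjugate under the Weyl group.

The module $W^u$ does not have conformal weight $1/2$, since $(0;0,e,e)$ is not a root. No.\ 7 has the same $W$. There, a root of $A_{1,2}$ gives an element $v$ of order $2$ such that $W^v$ has conformal weight $1/2$ and $r_v\in\Omega$. As $O(A,q)$ preserves conformal weights, $u$ and $v$ represent the two orbits.

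Suppose that $r_u\in\Omega$. Since $\Omega$ is normal, it then contains all the reflections $r_{u+2a}$. For $a,b\in A'$ with $(a|b)=\pm1/4$, we have
$$r_u\,r_{u+2a}\,r_{u+2b}\,r_{u+2a+2b}(x)=x+4(x|a)\,2b+4(x|b)\,2a .$$
This map is $-1$ on $\langle a,b\rangle$ and $1$ on its orthogonal complement. The group $A'$ is an orthogonal sum of three such planes, because $A_6$ is even of odd determinant. Hence $-1\in\Omega$, contrary to (b).
\end{proof}

\begin{proposition}\label{P:E}
We have $c=0$ for No.\ $19$. For Nos.\ $7$ and $18$, the group $\Gamma$ lifts and $c\ne0$.
\end{proposition}
\begin{proof}
\emph{No.\ 19.} The group $\Gamma\cong\Z_2$ exchanges the two generators of $X$, so $H^2(\Gamma,K)=0$.

\emph{No.\ 18.} The weight $\lambda=(\Lambda_4+\alpha_1;e,e,e)$ is fixed by $t$, and it has $q(\lambda)=5/4$ and $(\lambda|\alpha_4)=1/4$. So it is simple, and $c(\theta t,\lambda)=\sgn(\lambda)=-1$. The group $H^2(\Gamma,K)$ has order $2$, and the section that acts by $d_2$ on the first ideal $A_1$ cancels $c$.

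\emph{No.\ 7.} The group $\Gamma\cong\Sym_4$ has index $2$ in $\Z_2\wr\Sym_3$. It contains $\gamma_1=(f,f,1)$ and $\gamma'=(f,1,f)$. The weight $\lambda=((1,1,1),(2,1,0),e;e)$ is fixed by $\theta\gamma_1$. It has $q(\lambda)=5/4$, and inner product $1/4$ with a root of the third ideal. Hence $c(\gamma_1,\lambda)=\sgn(\lambda)=-1$, and $c\ne0$.

We show that every class in $H^2(\Gamma,K)=H^2(\Sym_4,\Z_2)\cong\Z_2^2$ has the form $\pi_*\delta(\psi)$. Let $\gamma_2\in\Gamma$ be an involution exchanging the first two ideals. A class is determined by its pair of signs on $(\gamma_1,\gamma_2)$. On the ideal $A_1$, the octahedral representation gives $(-,-)$, and the sign character followed by $d_2$ gives $(+,-)$. It remains to realize $(-,+)$.

The stabilizer of the third ideal $A_3$ is the dihedral group $\langle\gamma_2,\gamma'\rangle$, and $(\gamma_2\gamma')^2=\gamma_1$. We define a section on this ideal with $\gamma'\mapsto\tau_4$. Note that outer involutions of the ideals $A_3$ contribute $1$ to \eqref{E:delta}, since $-1\in SL_4$ is trivial on $e$.
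\begin{itemize}
\item If $\gamma_2$ acts trivially on the third ideal, put $\gamma_2\mapsto d_4$. The resulting class is $(+,-)$.
\item Otherwise, put $\gamma_2\mapsto\Ad(\diag(1,1,1,\sqrt{-1}))\tau_4$. Then $\gamma_1\mapsto d_4$, and the class is $(-,+)$ or $(-,-)$.
\end{itemize}
In either case, adding a suitable class from the ideal $A_1$ gives $(-,+)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:1} and \ref{T:2}]
Propositions \ref{P:latnon}, \ref{P:orb} and \ref{P:Bnon} give a subgroup that does not lift for each of the $4+6+4=14$ VOAs in Table \ref{Tab:1}. For those with $V_1$ semisimple, this also shows that $c\neq0$. Propositions \ref{P:43}, \ref{P:Bsplit}, \ref{P:CG} and \ref{P:E} show that $\Gamma$ lifts and $c\ne0$ for the $1+5+1+2=9$ VOAs listed in Theorem \ref{T:2}. Finally, Propositions \ref{P:easy}, \ref{P:latsplit}, \ref{P:orb}, \ref{P:Bsplit}, \ref{P:CG} and \ref{P:E} give $c=0$ for the other $33+8+1+3+1+1=47$ VOAs.
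\end{proof}

\end{document}
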